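\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{prop}[para]{Proposition}
\newtheorem{cor}[para]{Corollary}

\newcommand{\bG}{{\bf G}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\hD}{\widehat{\cD}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\car}{\stackrel{\cong}{\longrightarrow}}

\begin{document}

\title[Locally analytic localization revisited]{Locally analytic Beilinson-Bernstein localization and the canonical dimension revisited}
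\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmidt's localization theorem for admissible locally analytic representations of congruence subgroups of a split reductive $p$-adic group. It starts from the classical theorems of Beilinson-Bernstein and Serre and needs no further hypothesis on the group or on $p$. In a second part we prove the locally analytic version of Smith's theorem for semisimple groups by a trace argument which uses no localization at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L\subseteq K$ be finite extensions of $\mathbb Q_p$ and let $\bG$ be a connected split reductive group scheme over $o_L$, with Lie algebra $\frg$ and flag scheme $X$. Beilinson-Bernstein (\cite{BB}) describe the $\frg_K$-modules with a given regular central character $\theta$ as twisted $D$-modules on $X_K$. For a compact open subgroup $G$ of $\bG(L)$ one wants such a description of the admissible locally analytic representations of Schneider-Teitelbaum or, dually, of the coadmissible modules over the distribution algebra $D(G)$ (\cite{ST1}, \cite{ST2}).

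Schmidt (\cite{S}) found one for principal congruence subgroups. To a weight $\lambda$ lying over $\theta$ he attaches a sheaf of algebras $\cA$ on $X$, whose ring of global sections is the central reduction $D(G)_\theta$, and a category $\sC_\cA$ of $\cA$-modules. His main theorem (loc.cit., Thm. 8.2) states that, for $\lambda+\rho$ dominant and regular, global sections give an equivalence
$$\sC_\cA\car\sC_{G,\theta}$$
with the coadmissible $D(G)_\theta$-modules. He assumes $p\neq2$ and three hypotheses on the special fibre of $\bG$. In the first part of this paper we give a short proof of this theorem, for the same sheaf and the same category, without these assumptions (Thm. \ref{main}).

\vskip8pt

The proof in \cite{S} quotes the localization theorem of Ardakov-Wadsley (\cite{AW}), where global sections are computed by invariant theory in characteristic $p$. It then reaches $D(G)$ through Lazard's isomorphism and the structure of the Banach algebras $D_r(G)$. Later work allows all primes and noncompact groups: see \cite{HPSS} and \cite{A} for the trivial infinitesimal character and \cite{SA2} for algebraic characters, as well as \cite{SA1} for arithmetic differential operators with a general twist. These papers go further than we do geometrically. Their cohomological arguments, which go back to Noot-Huyghe (\cite{NH}), run through the order filtration and its graded sheaves.

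We quote none of these results, and we need neither good filtrations, nor modular invariant theory, nor Lazard's theory, nor norms given by expansions of distributions. Two observations replace them. To state the first, let $\pi\in o_L$ be a uniformizer, let $U^\theta_n$ be the ring of twisted differential operators generated by $\pi^n\frg$, and put $\cD_n=\cO_X\cdot U^\theta_n$. Then $\cD_n$ is a cyclic module over $\cO_X\otimes(U^\theta_n)^{\rm op}$, a ring in which $\cO_X$ is {\it central}, and $\cD_n/\pi\cD_n$ is {\it commutative}. So Serre's theorems apply directly, both to $\cD_n$ and to its modules modulo $\pi$. Each application, combined with one half of the classical theorem, gives one half of the $p$-adic theorem. The second observation is that $D(G)_\theta$ and $\Gamma(X,\cA)$ have the same universal property for maps into Banach algebras, so that they can be identified without computation.

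The plan of importing information from the generic fibre up to bounded torsion is Noot-Huyghe's. Our description of crossed products is that of \cite{A}, 2.2, and our flatness argument is due to Berthelot and Emerton (\cite{Be}, 3.5; \cite{E}, 5.3.10), followed by a form of a lemma of Ardakov (\cite{S}, Lemma 2.2). We include the proofs. Besides \cite{BB} we rely on the general theories of $p$-adically complete sheaves of rings and of Fr\'echet-Stein algebras, recalled in section 2, and on the basic properties of $D(G)$.

\vskip8pt

The second part concerns the other result of \cite{S}, the analogue of Smith's theorem (\cite{Sm}). For split semisimple $Lie(G)$ it says that a coadmissible module of positive canonical dimension has dimension at least $r$, half the dimension of a smallest nonzero coadjoint orbit. The proof in \cite{S}, like the extensions in \cite{AJ} and \cite{Ma}, follows \cite{AW}, Thm. 9.10, which combines localization with $p$-adic versions of Quillen's lemma and of Bernstein's inequality. We use none of the three. A support of dimension less than $r$ is generically finite over the dual of an abelian subalgebra which is centralized by a Heisenberg algebra, and the trace of a commutator then gives a contradiction (Thm. \ref{smith}). The use of the Heisenberg algebra of the highest root is Joseph's idea (\cite{J}), and traces play a similar role in \cite{G}. The step which appears to be new is the choice of the abelian subalgebra by Borel's fixed point theorem.

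\section{Preliminaries on rings and sheaves}

Modules are left modules, and `noetherian' and `flat' are meant on both sides. A hat denotes $p$-adic completion, and on an $o_K$-module the index $K$ means that $p$ is inverted. A sheaf is {\it acyclic} if its higher cohomology vanishes. In this section $X$ is any projective $o_L$-scheme, with very ample sheaf $\cO_X(1)$.

\begin{para}\label{noeth}
Suppose a ring $C$ is generated by a noetherian subring $S$ and finitely many elements $y_i$ with $[y_i,S]\subseteq S$ and $[y_i,y_j]\in\sum_l Sy_l$. Filtering by the degree in the $y_i$ gives a graded ring which is a quotient of a polynomial ring over $S$. So $C$ is noetherian. The $p$-adic completion of a noetherian ring is noetherian and flat over it (\cite{Be}, 3.2).
\end{para}

\begin{lemma}[Serre]\label{serre}
Let $R$ be a noetherian $o_L$-algebra, possibly noncommutative, and $\cF$ a quasi-coherent $\cO_X\otimes_{o_L}R$-module of finite type. The $R$-modules $H^i(X,\cF)$ are finitely generated. For $s\gg0$ the sheaf $\cF(s)$ is acyclic and generated by finitely many global sections.
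\end{lemma}

\begin{proof}
The usual proof (\cite{H}, III.5.2) applies. We may assume $X=\mathbb P^N$. Since $\cF$ is generated by a coherent $\cO_X$-submodule, there is for all $s\gg0$ a surjection $(\cO_X(-s)\otimes R)^a\to\cF$. Its kernel is again of finite type, because $\cO_X(V)\otimes R$ is a quotient of a polynomial ring over $R$ for affine $V$. By the standard \v Cech computation, $H^i(X,\cO_X(s)\otimes R)$ is finite free over $R$ for all $i,s$, and is zero if $i>0$ and $s\geq0$. Now use descending induction on $i$.
\end{proof}

\begin{para}\label{berthelot}
Let $\cR$ be a $p$-torsion free sheaf of $o_K$-algebras on $X$ with an $o_L$-algebra map $\cO_X\to\cR$. Assume that $\cR$ is quasi-coherent on either side and that $\cR(V)$ is noetherian for all affine open $V$. The sheaf $\widehat\cR=\varprojlim_j\cR/p^j\cR$ is supported on the special fibre, and we have the following general facts (\cite{Be}, 3.3 and 3.4).
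\begin{itemize}
\item[(a)] The sheaves of rings $\widehat\cR$ and $\widehat\cR_K$ are coherent, and their coherent modules are acyclic on affine open sets.
\item[(b)] A coherent $\widehat\cR$-module $\cL$ equals $\varprojlim_j\cL/\pi^j\cL$, and $\cL/\pi\cL$ is quasi-coherent of finite type over $\cR/\pi\cR$.
\item[(c)] Every coherent $\widehat\cR_K$-module has the form $\cL_K$ for a $p$-torsion free coherent $\widehat\cR$-module $\cL$.
\end{itemize}
\end{para}

\begin{para}\label{FS}
Let $(A_n)$ be a projective system of noetherian $K$-Banach algebras with flat transition maps, such that $A=\varprojlim A_n$ has dense image in each $A_n$. It is then called a {\it Fr\'echet-Stein structure} on $A$. A {\it coherent system} consists of finitely generated $A_n$-modules $M_n$ with isomorphisms $A_n\otimes_{A_{n+1}}M_{n+1}\cong M_n$, and an $A$-module is {\it coadmissible} if it is the limit of such a system. By \cite{ST2}, \S3, the limit functor is exact and fully faithful on coherent systems, and $M\mapsto(A_n\otimes_AM)_n$ is an exact quasi-inverse. The coadmissible modules form an abelian subcategory of all $A$-modules. It contains the finitely presented modules and depends only on the topological algebra $A$.
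\end{para}

\section{Deformations and completions}

\begin{para}\label{classical}
From now on $\bG$, $\frg$ and $X$ are as in the introduction. Let $\frt$ be the Lie algebra of a split maximal torus in a Borel subgroup, and $\rho$ the half sum of the positive roots. Fix $\lambda\in\frt_K^*$. We write $\cD$ for the direct image on $X$ of the sheaf of $\lambda$-twisted differential operators on $X_K$, with the conventions of \cite{AW} and \cite{S}. The centre of $U(\frg_K)$ maps to $\cD$ through the character $\theta$ attached to $\lambda$ by Harish-Chandra, and $U(\frg_K)_\theta$ denotes the corresponding quotient. The classical theorem (\cite{BB}, cf. also \cite{Mi}) has two halves.
\begin{itemize}
\item[(BB1)] The sheaf $\cD$ is acyclic, and $U(\frg_K)_\theta\car\Gamma(X,\cD)$.
\item[(BB2)] If $\lambda+\rho$ is dominant and regular, then every coherent $\cD$-module is a quotient of some $\cD^a$.
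\end{itemize}
Both descend from $\overline K$ to $K$ by flat base change, and pass from $X_K$ to $X$ because $X_K\to X$ is affine.
\end{para}

\begin{para}\label{deform}
Throughout, $n\geq1$ is so large that $\lambda(\pi^n\frt)\subseteq o_K$. Let $U_n\subset U(\frg_K)$ be the $o_K$-algebra generated by $\pi^n\frg$, and $U_n^\theta$ its image in $U(\frg_K)_\theta$. Since $[\frg,\cO_X]\subseteq\cO_X$, the subsheaf
$$\cD_n:=\cO_X\cdot U^\theta_n=U^\theta_n\cdot\cO_X\subset\cD$$
is a sheaf of rings, and $\cD_{n,K}=\cD$. The rings $U_n$, $U_n^\theta$ and $\cD_n(V)$, for affine $V$, are noetherian by \ref{noeth}. Hence \ref{berthelot} applies to $\cD_n$. The commutators of the generators are divisible by $\pi$, so $\cD_n/\pi\cD_n$ is a commutative ring, a quotient of $\cO_X\otimes(U^\theta_n/\pi U^\theta_n)$.

Remark: The sheaf $\cD_n^\lambda$ of \cite{AW} and \cite{S} is defined using the basic affine space of $\bG$. It is $p$-torsion free, and it is generated by $\cO_X$, $o_K$ and $\pi^n\frg$ because $\frg$ spans the tangent sheaf of that space. So it equals $\cD_n$.
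\end{para}

\begin{prop}\label{sections}
The sheaf $\hD_{n,K}$ is acyclic, and $\hU^\theta_{n,K}\car\Gamma(X,\hD_{n,K})$.
\end{prop}

\begin{proof}
Choose a finite affine covering $(V_i)$ of $X$ and consider the augmented \v Cech complex of right $U^\theta_n$-modules
$$C:\qquad 0\to U_n^\theta\to\prod_i\cD_n(V_i)\to\prod_{i<j}\cD_n(V_i\cap V_j)\to\cdots.$$
The sheaf $\cD_n$ is a cyclic $\cO_X\otimes(U^\theta_n)^{\rm op}$-module, so $H^*(C)$ is finitely generated by Lemma \ref{serre}. It is $p$-power torsion by (BB1). Hence it is killed by some $p^c$. As $C$ is $p$-torsion free, $p^{2c}$ kills $H^*(C/p^jC)$ for every $j$. The exact sequence
$$0\to{\varprojlim_j}^1H^{i-1}(C/p^jC)\to H^i(\widehat C)\to\varprojlim_jH^i(C/p^jC)\to0$$
now shows that $\widehat C_K$ is exact. By \ref{berthelot}(a) this is the assertion.
\end{proof}

\begin{prop}\label{generation}
If $\lambda+\rho$ is dominant and regular, then every coherent $\hD_{n,K}$-module $\cM$ is generated by finitely many global sections.
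\end{prop}

\begin{proof}
Write $\cM=\cL_K$ as in \ref{berthelot}(c). By \ref{deform}, Lemma \ref{serre} applies to $\cL/\pi\cL$ with $R=U_n^\theta/\pi U^\theta_n$. So we can choose $s$ such that $(\cL/\pi\cL)(s)$ is acyclic and generated by finitely many global sections. The exact sequences
$$0\to(\cL/\pi\cL)(s)\stackrel{\pi^j}{\longrightarrow}(\cL/\pi^{j+1}\cL)(s)\to(\cL/\pi^j\cL)(s)\to0$$
show that these sections lift step by step to $\cO_X(s)\otimes_{\cO_X}\cL$. The lifts define a map
$$\hD_n\otimes_{\cO_X}\cO_X(-s)^a\longrightarrow\cL.$$
Its cokernel is coherent and zero modulo $\pi$, hence zero by \ref{berthelot}(b). By (BB2) there is a surjection $\cD^b\to\cD\otimes_{\cO_X}\cO_X(-s)^a$. Applying $\hD_{n,K}\otimes_\cD(\cdot)$ and composing, we get a surjection $(\hD_{n,K})^b\to\cM$.
\end{proof}

\section{Congruence subgroups and distributions}

\begin{para}\label{group}
Let $G$ be an open subgroup of $\ker(\bG(o_L)\to\bG(o_L/\pi o_L))$, for instance a principal congruence subgroup. It acts trivially on the special fibre of $X$, so the equivariant structure of $\cD$ gives an action of $G$ on each ring $\hD_n(V)$. We treat three cases at once, letting
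$$R_n\quad\text{stand for}\quad U_n,\quad U_n^\theta\quad\text{or}\quad\cD_n(V)\ \ (V\text{ affine}).$$
In each case $G$ acts on $\hR_n$, and the ring $R_{n,K}$ is independent of $n$.

For large $n$, which we assume from now on, the sets
$$G_n:=\exp(2p\pi^n\frg)$$
are open normal subgroups forming a neighbourhood basis of $1\in G$, and their group law is given by the Hausdorff series (\cite{Bo}, II.\S8 and III.\S7). The factor $2$ matters only if $p=2$. For $x\in2p\pi^n\frg$ the series $e^x=\sum x^j/j!$ converges in $\hR_n$, and products $e^xe^y$ are given by the same Hausdorff series. Thus
$$G_n\longrightarrow\hR_n^\times,\qquad\exp(x)\mapsto e^x,$$
is a $G$-equivariant group homomorphism.
\end{para}

\begin{lemma}\label{inner}
An element $\exp(x)\in G_n$ acts on $\hR_n$ as conjugation by $e^x$.
\end{lemma}

\begin{proof}
Conjugation by $e^x$ is the operator $e^{{\rm ad}\,x}$. Both automorphisms are continuous, so we may compare them on generators of $R_n$. On $\pi^n\frg$ we have $\Ad(\exp x)=e^{{\rm ad}\,x}$. In the third case we must also consider $f\in\cO_X(V)$. An embedding of $\bG$ into some $GL_N$ shows that $\exp(tx)$ is a point of $\bG$ over $o_L\langle t\rangle$ which is trivial modulo $\pi$. So $\exp(tx)\cdot f$ lies in $\widehat{\cO_X(V)}\langle t\rangle$. Its $j$-th derivative at $t=0$ is $({\rm ad}\,x)^jf$. Now put $t=1$.
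\end{proof}

\begin{para}\label{crossed}
By the lemma and the equivariance in \ref{group}, the rule $(a\otimes g)(b\otimes h)=a\,g(b)\otimes gh$ is well defined on
$$\hR_{n,K}*G:=\hR_{n,K}\otimes_{K[G_n]}K[G].$$
The resulting ring is free over $\hR_{n,K}$, on either side, on representatives of $G/G_n$. It is therefore a noetherian Banach algebra, with unit ball $\sum_g\hR_n\otimes g$. The formula $a\otimes g\mapsto a\otimes g$ defines transition maps from level $n+1$ to level $n$. The three cases give projective systems
$$B_n:=\hU_{n,K}*G,\qquad A_n:=\hU^\theta_{n,K}*G,\qquad\cA_n:=\hD_{n,K}*G,$$
the last one of sheaves. We put $\cA:=\varprojlim\cA_n$.

Remark: This is the sheaf $\cA^\lambda_K$ of \cite{S}, \S7. The groups $G^{p^m}$ used there (or their analogues for a smaller congruence subgroup) form a cofinal subsequence of our $G_n$, and the inverse of Lazard's isomorphism sends $\exp(x)$ to $e^x$. Writing our multiplication in terms of coset representatives yields the action, the cocycle and the transition maps of loc.cit.
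\end{para}

\begin{lemma}\label{flat}
The algebras $\hR_{n,K}*G$ form a Fr\'echet-Stein structure on their limit.
\end{lemma}

\begin{proof}
The space $R_{n,K}\otimes_KK[G]$ maps compatibly to all levels, with dense image. It remains to prove flatness.

Let $C\subseteq\hR_{n+1,K}$ be the subring generated by $\hR_{n+1}$ and $\pi^n\frg$. Since $[\frg,\hR_{n+1}]\subseteq\hR_{n+1}$, it is noetherian by \ref{noeth}. Consider the natural maps $R_n\to C\to\hR_n$. Modulo $p^j$ the first is surjective, because $R_{n+1}$ is dense in $\hR_{n+1}$, and the composite is bijective. Hence $\widehat C=\hR_n$, and $\hR_{n,K}$ is flat over $C_K=\hR_{n+1,K}$.

Put $S=\hR_{n+1,K}$, $T=S*G$ and $T'=\hR_{n,K}*G$. We have shown that $T'$ is flat over $S$. For a $T$-module $N$, the map $T\otimes_SN\to N$ has the natural $T$-linear section
$$v\longmapsto\frac1{[G:G_{n+1}]}\sum_{g\in G/G_{n+1}}g\otimes g^{-1}v.$$
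So $T'\otimes_T(\cdot)$ is a direct summand of the exact functor $T'\otimes_S(\cdot)$, and is exact. The other side is symmetric.
\end{proof}

\begin{para}\label{dist}
Let $D(G)$ be the algebra of $K$-valued locally $L$-analytic distributions on $G$. It contains $U(\frg_K)$, and the Dirac distributions $\delta_g$ span a dense subspace. For a Banach space $E$, the formula $F(g)=\varphi(\delta_g)$ gives a bijection between continuous linear maps $\varphi:D(G)\to E$ and locally analytic maps $F:G\to E$. Here $\varphi|_\frg$ is the derivative of $F$ at $1$ (\cite{ST1}, Thm. 2.2 and \S3).

The algebras $D(G)$ and $D(G)_\theta:=D(G)/D(G)\ker\theta$ are Fr\'echet-Stein. In particular their topologies are defined by submultiplicative seminorms. The category $\sC_{G,\theta}$ of coadmissible $D(G)_\theta$-modules consists of the coadmissible $D(G)$-modules killed by $\ker\theta$ (\cite{ST2}, 3.4--3.8 and 5.1).
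\end{para}

\begin{prop}\label{ident}
There are isomorphisms of topological algebras
$$D(G)\car\varprojlim B_n,\qquad D(G)_\theta\car\varprojlim A_n=\Gamma(X,\cA),$$
which are the natural maps on $G$ and on $\frg$.
\end{prop}

\begin{proof}
We treat $D(G)_\theta$; for $D(G)$ one omits $\theta$. The homomorphism $G\to A_n^\times$ is locally analytic, since it sends $\exp(x)g$ to $e^x\otimes g$ for small $x$. So it extends to a continuous linear map $D(G)\to A_n$. This map is multiplicative by density of the Dirac distributions, and it sends $x\in\frg$ to $x$. We obtain compatible continuous homomorphisms
$$\iota_n:D(G)_\theta\to A_n$$
with dense image. As $D(G)_\theta$ is complete, it suffices to show that the seminorms $\|\iota_n(\cdot)\|$ define its topology.

Let $q$ be a continuous submultiplicative seminorm on $D(G)_\theta$ and let $\varphi:D(G)_\theta\to E$ be the map to the associated Banach algebra. For large $n$ we have $q(\pi^n\frg)\leq1$, so $\varphi|_{U(\frg_K)_\theta}$ extends continuously to $\hU^\theta_{n,K}$. The map $g\mapsto\varphi(\delta_g)$ is a locally analytic homomorphism with derivative $\varphi|_\frg$. By Taylor's formula $\varphi(\delta_{\exp x})=e^{\varphi(x)}$ for all $x$ near $0$, hence on $G_n$ once $n$ is large. For such $n$ the rule $a\otimes g\mapsto\varphi(a)\varphi(\delta_g)$ is a well defined continuous linear map $\psi:A_n\to E$. The maps $\psi\iota_n$ and $\varphi$ agree on Dirac distributions, hence everywhere. So $q$ is bounded by a multiple of $\|\iota_n(\cdot)\|$.

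Finally, $A_n=\Gamma(X,\cA_n)$ by Prop. \ref{sections}.
\end{proof}

\section{The equivalence of categories}

In this section $\lambda+\rho$ is dominant and regular.

\begin{para}
The sheaf $\cA_n$ is finite free over $\hD_{n,K}$. So it is a coherent sheaf of rings, and an $\cA_n$-module is coherent if and only if it is coherent over $\hD_{n,K}$. In particular $\Gamma(V,\cdot)$ is exact on coherent $\cA_n$-modules for affine $V$.
\end{para}

\begin{prop}\label{banach}
The functors $\Gamma(X,\cdot)$ and $\cA_n\otimes_{A_n}(\cdot)$ are quasi-inverse equivalences between coherent $\cA_n$-modules and finitely generated $A_n$-modules.
\end{prop}

\begin{proof}
By Prop. \ref{generation} every coherent $\cM$ fits into an exact sequence $0\to\cM'\to\cA_n^a\to\cM\to0$ with $\cM'$ coherent. By Prop. \ref{sections} we get $H^i(X,\cM)\cong H^{i+1}(X,\cM')$ for $i\geq1$. Descending induction from $i>\dim X$ shows that all coherent modules are acyclic. Thus both functors are right exact. The two adjunction maps are bijective on finite free modules, and on both sides every object has a finite free presentation.
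\end{proof}

\begin{para}
A {\it coherent system on $X$} consists of coherent $\cA_n$-modules $\cM_n$ with isomorphisms $\cA_n\otimes_{\cA_{n+1}}\cM_{n+1}\cong\cM_n$. As in \cite{S}, $\sC_\cA$ is the full subcategory of $\cA$-modules isomorphic to the limit of such a system. Passing to a cofinal set of indices does not change it. For $M\in\sC_{G,\theta}$ we put
$${\rm Loc}(M):=\varprojlim_n\,(\cA_n\otimes_{D(G)_\theta}M).$$
\end{para}

\begin{thm}\label{main}
The functor $\Gamma(X,\cdot)$ is an equivalence
$$\sC_\cA\car\sC_{G,\theta}$$
with quasi-inverse ${\rm Loc}$. If $M$ is finitely presented, then $\cA\otimes_{D(G)_\theta}M\car{\rm Loc}(M)$. The category $\sC_\cA$ is an abelian subcategory of all $\cA$-modules and contains the coherent ones.
\end{thm}

\begin{proof}
By Lemma \ref{flat} and Prop. \ref{ident}, the $A_n$ form a Fr\'echet-Stein structure on $A:=D(G)_\theta$. The equivalences $\cA_n\otimes_{A_n}(\cdot)$ of Prop. \ref{banach} commute with base change from level $n+1$ to level $n$. By \ref{FS}, the functor
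$$M\longmapsto(\cM_n)_n,\qquad\cM_n:=\cA_n\otimes_AM,$$
is therefore an equivalence between $\sC_{G,\theta}$ and the coherent systems on $X$. Moreover $\cM:={\rm Loc}(M)$ satisfies
$$\Gamma(X,\cM)=\varprojlim\,(A_n\otimes_AM)=M.$$

Let $V$ be affine. A finite presentation of $A_n\otimes_AM$ shows that $\cM_n(V)=\cA_n(V)\otimes_AM$. These modules form a coherent system for the Fr\'echet-Stein algebra $\cA(V)$ of Lemma \ref{flat}. So $\cA_n(V)\otimes_{\cA(V)}\cM(V)=\cM_n(V)$, and hence $\cA_n\otimes_\cA\cM=\cM_n$. Thus a coherent system on $X$ is recovered functorially from its limit, and the limit functor is an equivalence onto $\sC_\cA$. This proves the first assertion.

Each of the steps $M\mapsto A_n\otimes_AM\mapsto\cM_n\mapsto\cM_n(V)$ is exact, and so is the limit over $n$, by \ref{FS}. Hence ${\rm Loc}$ is exact as a functor to all $\cA$-modules, and its image $\sC_\cA$ is an abelian subcategory. The map $\cA\otimes_AM\to{\rm Loc}(M)$ is bijective for $M=A$, so by right exactness for all finitely presented $M$.

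Finally let $\cM$ be a coherent $\cA$-module. Then $\cM_n:=\cA_n\otimes_\cA\cM$ is a coherent system. Locally $\cM$ is the cokernel of a map $\cA^b\to\cA^a$. For affine $V$ in such an open set, the cokernel of $\cA(V)^b\to\cA(V)^a$ is coadmissible, so it equals $\varprojlim\cM_n(V)$. Hence $\cM=\varprojlim\cM_n$.
\end{proof}

Let $Rep(G)_\theta$ be the category of admissible locally analytic $G$-representations whose dual is killed by $\ker\theta$. The duality of \cite{ST2}, Thm. 6.3 gives the following.

\begin{cor}
The functor $\cM\mapsto\Gamma(X,\cM)'_b$ is an anti-equivalence between $\sC_\cA$ and $Rep(G)_\theta$.
\end{cor}

\section{Dimension computations}

From the preceding sections we now use only the Fr\'echet-Stein structure $(B_n)$ of $D(G)$.

\begin{para}\label{roots}
Let $\bG$ be semisimple and simply connected, with root system $\Phi$ and Chevalley root vectors $x_\gamma\in\frg$. Assume that $p\neq2$, and that $p\neq3$ if $\Phi$ has a component of type $G_2$. Then $[x_\beta,x_\gamma]$ is a unit multiple of $x_{\beta+\gamma}$ whenever $\beta+\gamma$ is a root. Let $2r$ be the least dimension of a nonzero coadjoint orbit of the complex Lie algebra with root system $\Phi$.

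Let $\omega$ be the highest root of a component of $\Phi$. The roots $\alpha$ with $\langle\alpha,\check\omega\rangle=1$ are positive and fall into disjoint pairs $\{\alpha,\alpha'\}$ with $\alpha+\alpha'=\omega$. If there are $h$ pairs, the orbit of $x_\omega$ has dimension $2h+2$ (\cite{CM}, Lemma 4.3.5). So there are at least $r-1$ pairs.

Write $\gamma\leq\delta$ if $\delta-\gamma$ is a sum of simple roots. A set $I\subseteq\Phi^+$ is an {\it ideal} if $\gamma\in I$ and $\gamma\leq\delta\in\Phi^+$ imply $\delta\in I$. It suffices to check this when $\delta-\gamma$ is simple. Indeed, if $\gamma<\delta$, then $(\delta-\gamma,\beta)>0$ for some simple $\beta$ occurring in $\delta-\gamma$. So $\delta-\beta$ or $\gamma+\beta$ is a root, and one concludes by induction on the height of $\delta-\gamma$. Statements like the next one are familiar from the theory of abelian ideals of a Borel subalgebra (cf. \cite{P}).
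\end{para}

\begin{lemma}\label{ideal}
Let $I$ be an ideal with $0<|I|<r$. Then $I$ contains no simple root, and the $x_\gamma$, $\gamma\in I$, commute with each other. There are roots $\alpha,\alpha'$ with $\alpha+\alpha'\in I$ such that $x_\alpha$ and $x_{\alpha'}$ commute with all $x_\gamma$, $\gamma\in I$.
\end{lemma}

\begin{proof}
Treating separately the components which meet $I$, we may assume $\Phi$ irreducible. Then $\omega\in I$, and $I$ has at most $r-2$ other elements. So $I$ misses one of the pairs $\{\alpha,\alpha'\}$, and no element of $I$ is $\leq\alpha$ or $\leq\alpha'$. Every simple root occurs in $\omega=\alpha+\alpha'$, so none lies in $I$. If $\gamma\in I$ and $\gamma+\alpha$ were a root, then $\gamma+\alpha\leq\omega$, that is $\gamma\leq\alpha'$, which is excluded. The same holds with $\alpha$ and $\alpha'$ interchanged.

Let $\fra$ be the span of the $x_\gamma$, $\gamma\in I$, in the complex Lie algebra. The space $[\fra,\fra]$ is stable under the positive Borel subalgebra, so if it is nonzero it contains $x_\omega$. Then $\omega=\gamma+\gamma'$ with $\gamma,\gamma'\in I$. Since $(\alpha,\omega)>0$ we may assume $(\alpha,\gamma)>0$. As $\alpha\neq\gamma$, the difference $\alpha-\gamma=\gamma'-\alpha'$ is a root. According to its sign we get $\gamma\leq\alpha$ or $\gamma'\leq\alpha'$, a contradiction.
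\end{proof}

Let $\varpi$ be a uniformizer of $o_K$, and $k$ its residue field.

\begin{lemma}\label{projection}
Let $Z\subseteq\frg^*_{\bar k}$ be a closed subset of dimension $d$ with $0<d<r$. There are an ideal $I$ with $|I|=d$ and $g\in\bG(\bar k)$ such that the linear forms $\Ad(g)x_\gamma$, $\gamma\in I$, define a dominant map $Z\to\mathbb A^d$.
\end{lemma}

\begin{proof}
Choose a smooth point $z$ on a reduced $d$-dimensional component of $Z$. Let $W_0\subset\frg_{\bar k}$ be the annihilator of the tangent space at $z$; it has codimension $d$. By Borel's fixed point theorem, the closure of the $\bG$-orbit of $W_0$ in the Grassmannian contains a subspace $W$ which is stable under the negative Borel subgroup. In particular $W$ is a sum of weight spaces. Put
$$I:=\{\gamma\in\Phi^+:x_\gamma\notin W\},$$
so that $|I|\leq d$. If $\beta$ is simple and $x_{\gamma+\beta}\in W$, then applying ${\rm ad}\,x_{-\beta}$ gives $x_\gamma\in W$. Thus $I$ is an ideal. By Lemma \ref{ideal}, $W$ contains $x_\beta$ for every simple $\beta$. It therefore contains the elements $[x_\beta,x_{-\beta}]$, which span $\frt_{\bar k}$. It then contains all negative root vectors, since $\gamma(\check\gamma)=2\neq0$ in $k$ for every root $\gamma$.

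Hence $|I|=d$, and the span $\fra$ of the $x_\gamma$, $\gamma\in I$, is a complement of $W$. Being complementary to $\fra$ is an open condition, so $\Ad(g)\fra$ is a complement of $W_0$ for some $g$. For this $g$ the map from our component to $\mathbb A^d$ is \'etale at $z$, hence dominant.
\end{proof}

The rule $\pi^nx\mapsto x$ identifies $\hU_n/\varpi\hU_n$ with the ring ${\rm Sym}(\frg_k)$ of functions on $\frg_k^*$.

\begin{prop}\label{trace}
Let $N$ be a finitely generated $p$-torsion free $\hU_n$-module. If the support $Z\subseteq\frg_k^*$ of $N/\varpi N$ has dimension $d>0$, then $d\geq r$.
\end{prop}

\begin{proof}
Suppose $d<r$, and take $I$ and $g$ from Lemma \ref{projection}. After an unramified extension of $K$ we may assume $g\in\bG(k)$. As $\bG$ is smooth, we can lift $g$ to $\bG(o_K)$. Put $y_\gamma:=\pi^n\Ad(g)x_\gamma\in U_n$. By Lemma \ref{ideal}, the polynomial ring $P=o_K[t_\gamma:\gamma\in I]$ acts on $N$ via $t_\gamma\mapsto y_\gamma$. The operators $y_\alpha$ and $y_{\alpha'}$ are $P$-linear, and their commutator is multiplication by the nonzero element $f=c\pi^nt_{\alpha+\alpha'}$ of $P$, where $c$ is a structure constant.

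Let $O$ be the discrete valuation ring $P_{(\varpi)}$ and put $Q:=O\otimes_PN$, a $\varpi$-torsion free $O$-module. The support of $Q/\varpi Q$ is the generic fibre of $Z\to\mathbb A^d$. This fibre is nonempty by dominance and finite because $\dim Z=d$. Hence $Q/\varpi Q$ has finite dimension $\ell\geq1$ over $O/\varpi O$, and $Q/\varpi^jQ$ is free of rank $\ell$ over $O/\varpi^jO$ for every $j$. Taking the trace of $[y_\alpha,y_{\alpha'}]$ on this module gives $\ell f\in\varpi^jO$ for every $j$. So $\ell f=0$, which is impossible in characteristic zero.
\end{proof}

\begin{para}\label{grade}
For a module $M$ over a ring $A$ let $j_A(M)$ be the least $i$ with ${\rm Ext}^i_A(M,A)\neq0$. The {\it canonical dimension} of a coadmissible $D(G)$-module $M$ is
$$\dim M:=\dim_L\frg_L-j_{D(G)}(M).$$
Put $M_n=B_n\otimes_{D(G)}M$ and choose a finitely generated $\hU_n$-lattice $N_n\subset M_n$. Then
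$$j_{D(G)}(M)=\min_nj_{B_n}(M_n),\qquad j_{B_n}(M_n)=j_{\hU_{n,K}}(M_n)={\rm codim}\,{\rm Supp}(N_n/\varpi N_n).$$
The first equality holds for any two-sided Fr\'echet-Stein structure (\cite{ST2}, Lemma 8.4), and the second for any crossed product by a finite group (\cite{AB}, Lemma 5.4). The third is the invariance of the grade under passage from a complete filtered ring to its regular graded ring, here ${\rm Sym}(\frg_k)[t^{\pm1}]$ for the $\varpi$-adic filtration (\cite{LVO}, III.2.5.2). Hence
$$\dim M=\max_n\,\dim{\rm Supp}(N_n/\varpi N_n).$$
For a general locally $L$-analytic group, coadmissibility and dimension are defined by restriction to any compact open subgroup (\cite{ST2}, \S6 and \S8).
\end{para}

\begin{thm}\label{smith}
Let $\tilde G$ be a locally $L$-analytic group with split semisimple Lie algebra, and let $p$ be as in \ref{roots}. If $M$ is a coadmissible $D(\tilde G)$-module with $\dim M\geq1$, then $\dim M\geq r$.
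\end{thm}

\begin{proof}
Choose $\bG$ simply connected with $\frg_L\cong Lie(\tilde G)$. Then $\tilde G$ has an open subgroup isomorphic to a group $G$ as in \ref{group}. Combine \ref{grade} with Prop. \ref{trace}.
\end{proof}

Remark: Our condition on $p$ follows from the hypotheses in \cite{S}. The arXiv version of loc.cit. states Thm. 9.9 for reductive groups, but in that generality it is false. For a congruence subgroup $G$ of $GL_3(\mathbb Z_p)$, the quotient $D(\det G)$ of $D(G)$ has dimension $1$, whereas $r=2$.

\end{document}
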